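\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Eigenvalues of pencils and Lidskii-type formulae]{Eigenvalues of linear pencils and Lidskii-type formulae in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a converse to Weyl's inequality for linear pencils of compact operators in any finite number of variables. It shows that pencils on Banach spaces have the same eigenvalues as pencils in the corresponding ideal on Hilbert space. This carries the Lidskii formula for Dixmier traces, and for all other traces on the classical ideals, to arbitrary Banach spaces. We also show that singular traces of powers give the only relations between the spectra of two operators which differ by rank one.
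\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

\subsection{Symmetric ideals and their traces}

By a {\it symmetric space} we mean a nonzero quasi-Banach space $E\subset c_0$ such that $y\in E$ and $x^*\leq y^*$ imply $x\in E$ and $\|x\|_E\leq\|y\|_E$. Here $x^*$ is the nonincreasing rearrangement of $|x|$. We call $E$ {\it admissible} if $E=\{x:|x|^p\in E_0\}$, where $p>0$ and $E_0$ is a symmetric Banach space with the Fatou property (its unit ball is closed under coordinatewise convergence). The Lorentz spaces $l_{p,q}$, $0<p<\infty$, $0<q\leq\infty$, are admissible. So are the Marcinkiewicz spaces $m_\psi$ considered in \cite{SSZ}, including
$$m_{1,\infty}=\Big\{x:\ \sum_{n\leq N}x_n^*=O(\log(N+1))\Big\}.$$

Let $H$ be a separable infinite-dimensional complex Hilbert space. We write $\cE$ for the ideal of compact operators $T$ on $H$ whose singular values $s_n(T)$ form a sequence in $E$. A {\it trace} on $\cE$ is a linear functional $\varphi$ with $\varphi(ST)=\varphi(TS)$ for $T\in\cE$ and $S\in B(H)$. No continuity is assumed. A trace is {\it singular} if it vanishes on operators of finite rank. The Dixmier traces $\tau_\omega$, for which $E=m_{1,\infty}$, are the best known examples.

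An operator $T$ on a complex Banach space is a {\it Riesz operator} if its nonzero spectrum consists of isolated eigenvalues of finite algebraic multiplicity. We denote by $\lambda(T)=\{\lambda_n(T)\}_{n\geq1}$ the list of these eigenvalues, repeated according to multiplicity, in order of nonincreasing modulus and completed by zeros if necessary. Lists which differ only in the order of terms of equal modulus are identified.

\subsection{Earlier Lidskii formulae in Hilbert and Banach spaces}

Sedaev, Sukochev and Zanin \cite{SSZ} proved that every Dixmier trace can be computed from eigenvalues:
\begin{equation}\label{ssz}
\tau_\omega(T)=\omega\Big(\frac1{\log n}\sum_{|\lambda_j(T)|>\log(n)/n}\lambda_j(T)\Big).
\end{equation}
The general result on Hilbert space is due to Kalton and to Dykema and Kalton \cite{Kalton,DK}. Its final form, for ideals closed under logarithmic submajorization, is due to Sukochev and Zanin \cite{SZ}.

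\begin{thm}\label{kalton}
Let $E$ be a symmetric space. For every trace $\varphi$ on $\cE$ and every $T\in\cE$, we have $\lambda(T)\in E$ and $\varphi(T)=\varphi(\diag\lambda(T))$.
\end{thm}

Thus a function of the eigenvalues, such as the right-hand side of \eqref{ssz}, turns out to be linear in the operator. This assertion makes sense on any Banach space, although singular values and the Ringrose decomposition into a normal and a quasi-nilpotent part are not available there. An operator ideal over Banach spaces has {\it eigenvalue type $E$} if its endomorphisms are Riesz operators with eigenvalues in $E$ (see \cite{Pietsch}). White \cite{White} proved that the sum of the eigenvalues is linear on quasi-Banach ideals of eigenvalue type $l_1$. The recent papers \cite{APRS,NPS} answer questions of Pietsch by constructing singular spectral traces on quasi-Banach ideals of eigenvalue type $l_{1,\infty}$, notably the weak Weyl and weak entropy ideals.

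All these results are restrictions on the eigenvalues of a {\it pencil}
$$A(z)=z_1A_1+\dots+z_dA_d,\qquad z\in\C^d.$$
They lead to the question of which functions $z\mapsto\lambda(A(z))$ occur in a given ideal, and of whether Banach spaces produce more such functions than Hilbert space does. This is the inverse problem for the projective spectrum of \cite{Yang,CSZ}. For $d=1$ it is answered by Weyl's inequality and Horn's converse \cite{Weyl,Horn}. For matrices it becomes the problem of determinantal representation of polynomials, where bounds on the norm \cite{GKVW1,GKVW2} and on the size \cite{BDDHP} have been studied. A generic polynomial of degree $n$ requires matrices of size at least $c_dn^{d/2}$. For $d\geq3$, therefore, a representing pencil must have far more nonzero singular values than eigenvalues.

\subsection{Statement of main results}

Put $|z|=\max_i|z_i|$. Let $F$ be an entire function on $\C^d$ with $F(0)=1$. We denote by $\lambda(F,z)$ the list of reciprocals of the zeros of $t\mapsto F(tz)$, arranged in the same way as eigenvalues. A positive sequence $\mu_n\downarrow0$ is {\it doubling}, with constant $K$, if $\mu_n\leq K\mu_{2n}$ for all $n$.

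The first and principal result says that analyticity and Weyl's inequality are the only restrictions on the eigenvalues of a pencil.

\begin{thm}\label{main}
Let $\mu$ be a doubling sequence and let $F$ be an entire function on $\C^d$ with $F(0)=1$. The following are equivalent.
\begin{enumerate}[(i)]
\item There is $C_1$ such that $|\lambda_n(F,z)|\leq C_1\mu_n|z|$ for all $n$ and $z$.
\item There are $C_2$ and operators $B_1,\dots,B_d$ on $H$ such that $s_n(B_i)\leq C_2\mu_n$ for all $n,i$ and
$$\lambda(z_1B_1+\dots+z_dB_d)=\lambda(F,z),\qquad z\in\C^d.$$
\end{enumerate}
The best constants $C_1,C_2$ agree up to a factor depending only on $d$ and $K$.
\end{thm}

\begin{ex}
If $\log|F(z)|\leq C(1+|z|^p)$, then (i) holds with $\mu_n=n^{-1/p}$ by Jensen's formula. Hence $\{F=0\}$ is the set on which $1-B(z)$ is not invertible, for a pencil in the weak Schatten class of the same exponent $p$.

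If $F$ is a polynomial of degree $N$ without zeros in the unit polydisc, take $\mu_n=\min\{1,N^2/n^2\}$. We obtain $F(z)=\det(1-B(z))$ with $\|B_i\|\leq C_d$ and with trace norms $\|B_i\|_1\leq C_dN$.
\end{ex}

The second result is a transference principle.

\begin{thm}\label{transfer}
Let $E$ be admissible. Let $A_1,\dots,A_d$ be operators on a complex Banach space such that every $A(z)$ is a Riesz operator with $\lambda(A(z))\in E$. Then there are $B_1,\dots,B_d\in\cE$ such that
$$\lambda(B(z))=\lambda(A(z)),\qquad z\in\C^d.$$
\end{thm}

The correspondence is linear, and we make no claim about products. Linearity is all that a Lidskii formula requires.

\begin{thm}\label{lidskii}
Let $E$ be admissible and let $\varphi$ be a trace on $\cE$. The functional
$$A\mapsto\varphi(\diag\lambda(A))$$
is linear on every linear space of Riesz operators with eigenvalues in $E$. It is a trace on every operator ideal of eigenvalue type $E$. In particular, the right-hand side of \eqref{ssz} is a trace on every operator ideal of eigenvalue type $m_{1,\infty}$.
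\end{thm}

No topology on the operator ideal is needed. The case $E=l_1$ contains White's theorem, and the case $E=l_{1,\infty}$ gives the spectral traces of \cite{APRS,NPS} mentioned above.

The last result is a converse to the Lidskii formula. Here we assume that, for some $\delta>0$,
\begin{equation}\label{boyd}
\|\{x^*_{kn}\}_{n\geq1}\|_E\leq Ck^{-\delta}\|x\|_E,\qquad x\in E,\ k\geq1.
\end{equation}
This holds for all $l_{p,q}$. It holds for $m_\psi$ under the assumption $\limsup_{t\to\infty}\psi(2t)/\psi(t)<2$ made in \cite{SSZ}. Let $E^m=\{x:|x|^{1/m}\in E\}$ and let $\cE^m$ be the corresponding ideal.

\begin{thm}\label{converse}
Let $E$ be a symmetric space satisfying \eqref{boyd} and let $a,b\in E$ have nonincreasing moduli. The following are equivalent.
\begin{enumerate}[(i)]
\item There are $A,B\in\cE$ with $\lambda(A)=a$, $\lambda(B)=b$ and ${\rm rank}(A-B)\leq1$.
\item There are $A,B\in\cE$ with $\lambda(A)=a$, $\lambda(B)=b$ and ${\rm rank}(A-B)<\infty$.
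\item $\varphi(\diag a^m)=\varphi(\diag b^m)$ for all $m\geq1$ and all singular traces $\varphi$ on $\cE^m$.
\item For every $m\geq1$ there is $\kappa_m\in\C$ such that
$$\Big\{\frac1n\Big(\kappa_m+\sum_{j\leq n}(a_j^m-b_j^m)\Big)\Big\}_{n\geq1}\in E^m.$$
\end{enumerate}
\end{thm}

For $E=l_{1,\infty}$, condition (iv) is automatic for $m\geq2$ and reduces to $\sum_{j\leq n}(a_j-b_j)=O(1)$. Consequently, on the weak trace class, any function of the eigenvalues which is unchanged by rank one perturbations is determined by the values of the traces. Condition (iv) is analogous to the conditions of Lindel\"of and of Rubel and Taylor \cite{RT} on zeros of entire functions. For rank one perturbations of normal compact operators, see \cite{Baranov}; for prescribed spectra of rank one perturbations of bounded operators, see \cite{Hansmann}.

Theorem \ref{main} is proved in Sections \ref{comm} and \ref{noncomm}, Theorems \ref{transfer} and \ref{lidskii} in Section \ref{banach}, and Theorem \ref{converse} in Section \ref{appl}.

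\subsection{Doubling sequences and conventions}

We write $\Delta_r=\{z:|z|<r\}$ and denote the Euclidean norm by $\|z\|$. For a multi-index $\alpha$, we put $|\alpha|=\sum_i\alpha_i$ and denote by $\widehat g(\alpha)$ the coefficient of $z^\alpha$ in $g$. The positive constants $c,C$ may change from line to line. In Sections \ref{comm} and \ref{noncomm} they depend only on $d$ and $K$.

We use the continuity of isolated eigenvalues \cite[Ch.~IV, \S3]{Kato} in the following form. Let compact operators $T_n$ converge in norm to $T$ and let $\lambda\neq0$. For every sufficiently small disc centred at $\lambda$ and all large $n$, the number of eigenvalues of $T_n$ in the disc equals the algebraic multiplicity of $\lambda$ for $T$ (possibly zero).

A doubling sequence satisfies
\begin{equation}\label{doubling}
\mu_j\leq K(n/j)^{\log_2K}\mu_n\quad(j\leq n),\qquad\prod_{j\leq n}\mu_j\leq(C\mu_n)^n.
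\end{equation}
The second inequality follows from the first because $n^n\leq e^nn!$. The next lemma is standard (compare \cite{Kalton}).

\begin{lem}\label{majorant}
Let $E$ be a symmetric space. For every $x\in E$ there is a doubling sequence $\mu\in E$ with $x^*\leq\mu$.
\end{lem}
\begin{proof}
We may assume that $x\neq0$. Let $q$ be the constant in the quasi-triangle inequality. The sequence $\{x^*_{\lceil n/2^k\rceil}\}_n$ has quasi-norm at most $(2q)^k\|x\|_E$. With $K=4q^2$, the series $\mu_n=\sum_{k\geq0}K^{-k}x^*_{\lceil n/2^k\rceil}$ therefore converges in $E$. Omitting the term $k=0$ in $\mu_{2n}$ gives $\mu_{2n}\geq\mu_n/K$.
\end{proof}

\subsection{Failure of Theorem \ref{main} without the doubling condition}

By Lemma \ref{majorant}, the doubling condition costs nothing in a quasi-Banach ideal. It cannot be omitted in general.

\begin{prop}
Let $d\geq3$. There are a positive sequence $\mu_n\downarrow0$ and an entire function $F$ with $F(0)=1$ and $|\lambda_n(F,z)|\leq\mu_n|z|$ such that no pencil in the ideal generated by $\diag\mu$ has eigenvalues $\lambda(F,z)$ for all $z$.
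\end{prop}
\begin{proof}
We construct numbers $\varepsilon_k\downarrow0$, with $\varepsilon_1=1$, and polynomials $P_k$ of degree at most $n_k$, with $P_k(0)=1$ and $|P_k-1|<2^{-k}$ on $\overline{\Delta}_1$. Put $N_k=n_1+\dots+n_k$ and $F_k(z)=\prod_{j\leq k}P_j(\varepsilon_jz)$.

Suppose that $\varepsilon_k$ has been chosen. If ${\rm rank}\,B_i\leq kN_k$ for all $i$, then $\det(1-B(z))$ can be computed on the sum of the ranges of the $B_i$. Such determinants therefore lie in an algebraic set of dimension at most $d^3k^2N_k^2$. For large $n_k$ this is less than $\binom{n_k+d}{d}-1$. We can thus choose $n_k$ and $P_k$ so that $F_k$ is not such a determinant.

For all sufficiently small $\varepsilon$, there is no pencil with $\|B_i\|\leq k$ and $s_{kN_k+1}(B_i)\leq k\varepsilon$ whose eigenvalues consist of $\lambda(F_k,z)$ together with numbers of modulus at most $\varepsilon|z|$. Otherwise, after unitary conjugation, a sequence of such pencils with $\varepsilon\to0$ would converge in norm to a pencil with ranks at most $kN_k$ and determinant $F_k$. Choose $\varepsilon_{k+1}<\varepsilon_k/2$ this small.

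Let $F=\lim F_k$ and let $\mu_n=\varepsilon_k$ for $N_{k-1}<n\leq N_k$. Then $|\lambda_n(F,z)|\leq\mu_n|z|$. A pencil in the ideal generated by $\diag\mu$ satisfies $s_n(B_i)\leq k\mu_{\lceil n/k\rceil}$ for some $k$. By the choice of $\varepsilon_{k+1}$, its eigenvalues cannot be $\lambda(F,z)$.
\end{proof}

\section{Expansion of entire functions: commutative setting}\label{comm}

A Taylor expansion of $F$ alone does not suffice for Theorem \ref{main}. For instance, an entire function with zeros $1,2,3,\dots$ and no others is never of exponential type, which reflects the nonzero Dixmier trace of $\diag(1/n)$. We therefore build linear factors into the expansion. Throughout this section, $\mu$ is doubling and $F$ is entire with $F(0)=1$.

\begin{defi}\label{chain}
A $\mu$-chain for $F$ consists of linear forms $\ell_n$, $n\geq1$, and holomorphic germs $f_n$ at $0$, $n\geq0$, such that $f_0(0)=1$ and, for all $n\geq1$:
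\begin{enumerate}[(a)]
\item $f_n=(1-\ell_n)f_{n-1}$ and $|\ell_n(z)|\leq C\mu_n|z|$;
\item $f_{n-1}$ extends to $\Delta_{c/\mu_n}$, where it is the product of $F$ and a zero-free holomorphic function and satisfies $|f_{n-1}|\leq C^n$.
\end{enumerate}
\end{defi}

\begin{lem}\label{newton}
Given a $\mu$-chain for $F$, let $p_n$ be the homogeneous part of degree $n$ of $f_{n-1}$. Put
\begin{equation}\label{Qn}
G_n=\prod_{j\leq n}(1-\ell_j),\qquad Q_n=G_n\Big(1+\sum_{k\leq n}\frac{p_k}{G_k}\Big).
\end{equation}
\begin{enumerate}[(a)]
\item We have $|\widehat{p_n}(\alpha)|\leq(C\mu_n)^n$.
\item Fix $z\in\C^d$. If finite rank operators $T_n$ converge in norm to $T$ and $\det(1-tT_n)=Q_n(tz)$ for all $t$, then $\lambda(T)=\lambda(F,z)$.
\end{enumerate}
\end{lem}
\begin{proof}
Assertion (a) is Cauchy's inequality. We have $Q_0=1$ and $Q_n=(1-\ell_n)Q_{n-1}+p_n$. By induction, $Q_n$ is the Taylor polynomial of degree $n$ of $f_n$: multiply $f_{n-1}=Q_{n-1}+p_n+O(|z|^{n+1})$ by $1-\ell_n$.

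Fix $R$. For all large $n$ we have $|\ell_n|\leq1/2$ and $f_n=FU_n$ on $\Delta_{2R}$, with $U_n$ zero-free and $U_n=(1-\ell_n)U_{n-1}$. Hence $2^n|U_n|$ is bounded below on $\Delta_R$, uniformly in large $n$. On the same polydisc, Cauchy's inequality gives
$$|f_n-Q_n|\leq(CR\mu_{n+1})^{n+1}=o(2^{-n}).$$
So $Q_n/U_n\to F$ uniformly on $\Delta_R$. Assertion (b) follows from Hurwitz's theorem and the continuity of isolated eigenvalues.
\end{proof}

The construction of a chain uses two lemmas. The first is a local form of the classical growth estimates for functions with prescribed zeros (see \cite{LG}).

\begin{lem}\label{local}
Let $M$ be the mean of $\log|F|$ over the sphere $\|z\|=R$. There is a holomorphic function $h$ on $\Delta_{cR}$ such that $h(0)=0$ and $\log|Fe^{-h}|\leq CM$.
\end{lem}
\begin{proof}
We may assume that $R=1$. Let $u=\log|F|$ and let $v$ be its Poisson integral in the unit ball. Then $v(0)=M$ and $G=v-u\geq0$. The spherical means of $u$ are at least $u(0)=0$, so those of $G$ are at most $M$. Thus the integral of $G$ over the ball is at most $CM$.

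Let $\chi$ be a smooth radial probability density supported in $\|z\|<1/4$. On $\|z\|<3/4$ we have
$$\chi*u=v-\chi*G,$$
and the second derivatives of $\chi*G$ are bounded by $CM$. In particular, the Laplacian of $\chi*u$ is at most $CM$. Since $\chi*u$ is plurisubharmonic, its complex Hessian is positive semidefinite, so every entry of this Hessian is bounded by $CM$. Therefore $|\partial_i\bar\partial_jv|\leq CM$ on $\|z\|\leq1/2$.

By the interior estimates for derivatives, a harmonic function bounded by $1$ on $\|z\|\leq1/2$ has Taylor coefficients of degree $k$ bounded by $C^k$. Applied to $v$, this shows that $v=\sum a_{\alpha\beta}z^\alpha\bar z^\beta$ converges absolutely on $\Delta_c$. Applied to $\partial_i\bar\partial_jv$, it gives
$$|a_{\alpha\beta}|\leq C^{|\alpha|+|\beta|}M,\qquad\alpha\neq0,\ \beta\neq0.$$
Put $h=2\sum_{\alpha\neq0}a_{\alpha0}z^\alpha$. After decreasing $c$, we obtain
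$$u-\Re h\leq v-\Re h=M+\sum_{\alpha\neq0,\ \beta\neq0}a_{\alpha\beta}z^\alpha\bar z^\beta\leq CM\quad\text{on }\Delta_c.\qedhere$$
\end{proof}

\begin{lem}\label{factors}
Let $g$ be a power series with $g(0)=0$ and $|\widehat g(\alpha)|\leq Nr^{-|\alpha|}$, and let $m\geq1$ be an integer. There are at most $C(N+m^{d+1})$ linear forms $\ell_j$, with $|\ell_j(z)|\leq4d|z|/r$, such that $g-\sum_j\log(1-\ell_j)$ has no terms of degree at most $m$.
\end{lem}
\begin{proof}
We may assume that $r=1$. Let $\Omega$ be the set of $d$-tuples of $(m+1)$-th roots of unity. For $\zeta\in\Omega$, put
$$g_\zeta(t)=\frac1{|\Omega|}\sum_{1\leq|\alpha|\leq m}\frac{\alpha!}{|\alpha|!}\,\widehat g(\alpha)\zeta^{-\alpha}t^{|\alpha|}.$$
Write $\zeta\cdot z=\sum_i\zeta_iz_i$. By the multinomial theorem and the orthogonality of characters, $\sum_\zeta g_\zeta(\zeta\cdot z)$ is the Taylor polynomial of degree $m$ of $g$.

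For $|t|\leq1/2$ we have $|g_\zeta(t)|\leq L:=2^dN/|\Omega|$. Let $q_\zeta$ be the Taylor polynomial of $\exp g_\zeta$ of degree $D=m+\lceil3L\rceil$. For $|t|\leq1/4$,
$$|q_\zeta(t)-\exp g_\zeta(t)|\leq e^L2^{-D}<e^{-L}\leq|\exp g_\zeta(t)|.$$
Thus $q_\zeta$ has no zeros there, and $q_\zeta(t)=\prod_{j\leq D}(1-b_{\zeta,j}t)$ with $|b_{\zeta,j}|\leq4$. Moreover, $\log q_\zeta-g_\zeta=O(t^{m+1})$. The forms $b_{\zeta,j}\,\zeta\cdot z$ have the required properties, and their number is $|\Omega|D\leq C(N+m^{d+1})$.
\end{proof}

We can now prove the result needed in the next section.

\begin{thm}\label{chain exists}
If $|\lambda_n(F,z)|\leq\mu_n|z|$ for all $n$ and $z$, then $F$ has a $\mu$-chain.
\end{thm}
\begin{proof}
Put $r_k=1/\mu_{2^k}$, $k\geq0$. This sequence is nondecreasing. For $\|z\|=r_k$, Jensen's formula and \eqref{doubling} give
$$\frac1{2\pi}\int_0^{2\pi}\log|F(e^{i\theta}z)|\,d\theta=\sum_n\log^+|\lambda_n(F,z)|\leq\sum_{n\leq2^k}\log\frac{\mu_n}{\mu_{2^k}}\leq C2^k.$$
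By Lemma \ref{local}, there are holomorphic functions $h_k$ on $\Delta_{cr_k}$ with $h_k(0)=0$ and $u_k:=\log|Fe^{-h_k}|\leq C2^k$.

Let $g_k=h_k-h_{k+1}$ and fix $z\in\Delta_{cr_k}$. The functions $u_k(e^{i\theta}z)$ and $u_{k+1}(e^{i\theta}z)$ of $\theta$ are bounded above by $C2^k$ and have nonnegative means. Their $L_1$-norms are therefore at most $C2^k$, and so is that of their difference $\Re g_k(e^{i\theta}z)$. Taking Fourier coefficients, we see that each homogeneous part of $g_k$ is bounded by $C2^k$ on $\Delta_{cr_k}$. Hence
$$|\widehat{g_k}(\alpha)|\leq C2^k(cr_k)^{-|\alpha|}.$$

Apply Lemma \ref{factors} to $g_k$ with $m=k+1$. Adding zero forms if necessary, we obtain a list $\mathcal L_k$ of exactly $L2^k$ forms with $|\ell(z)|\leq C|z|/r_k$. The integer $L$ depends only on $d$ and $K$. Decrease $c$ so that, on $\Delta_{cr_k}$, these forms are bounded by $1/2$ and the function
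$$\eta_k=g_k-\sum_{\ell\in\mathcal L_k}\log(1-\ell)$$
is bounded by $C2^k$. It vanishes to order at least $k+2$ at the origin. After replacing $c$ by $c/4$, the Schwarz lemma gives $|\eta_k|\leq C2^{-k}$ on $\Delta_{cr_k}$. It follows that
$$\Phi_k=F\exp\Big(-h_k+\sum_{j\geq k}\eta_j\Big)$$
is holomorphic on $\Delta_{cr_k}$. On this polydisc,
$$\log|\Phi_k|\leq C2^k,\qquad\Phi_{k+1}=\Phi_k\prod_{\ell\in\mathcal L_k}(1-\ell).$$

Let $\ell_1,\ell_2,\dots$ be the concatenation of $\mathcal L_0,\mathcal L_1,\dots$ and put $f_n=\Phi_0\prod_{j\leq n}(1-\ell_j)$. If $\ell_n$ comes from $\mathcal L_k$, then $2^k\leq n\leq2L2^k$, so $c/r_k\leq\mu_n\leq1/r_k$. In this case $f_{n-1}$ is $\Phi_k$ multiplied by fewer than $L2^k$ factors $1-\ell$ with $\ell\in\mathcal L_k$. Both conditions of Definition \ref{chain} follow.
\end{proof}

\section{Construction of the pencil: noncommutative setting}\label{noncomm}

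\subsection{A tree of monomials}

To realise the polynomials $p_n$, we generate each monomial from a preceding one by multiplying by a variable, as is done for polynomials in \cite{BDDHP}. There are about $n^d$ monomials of degree at most $n$, but only $O(n)$ of the multiplications can receive a weight as large as $\mu_n$. We need a tree in which every path spends most of its time in a thin set of vertices.

Let $\mathbb I=\mathbb Z_+^d\setminus\{0\}$. For each $\alpha\in\mathbb I$ we shall choose an index $i(\alpha)$ with $\alpha_{i(\alpha)}>0$. Let $\alpha'$ be obtained from $\alpha$ by decreasing this coordinate by one. We write $[\alpha]$ for the path $\alpha,\alpha',\alpha'',\dots$ stopped before it reaches $0$. It has $|\alpha|$ elements.

\begin{lem}\label{tree}
One can choose the indices $i(\alpha)$ and a function $\rho:\mathbb I\to\{1,2,\dots\}$ so that
\begin{enumerate}[(a)]
\item $\#\{\alpha:\rho(\alpha)\leq x\}\leq Cx$ for all $x>0$;
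\item $\sum_{\beta\in[\alpha]}\log^+(\rho(\beta)/|\alpha|)\leq C|\alpha|$ for all $\alpha\in\mathbb I$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\nu$ be the $2$-adic valuation, with $\nu(0)=\infty$. Choose $i(\alpha)$ to minimise $\nu(\alpha_i)$. Put
$$t(\alpha)=\min_{j\neq i(\alpha)}\nu(\alpha_j),\qquad q(\alpha)=\max\{1,|\alpha|2^{-t(\alpha)}\},\qquad\rho(\alpha)=\lceil|\alpha|q(\alpha)^d\rceil,$$
with $t(\alpha)=\infty$ if $d=1$. Thus $t(\alpha)\geq t$ exactly when at least $d-1$ coordinates of $\alpha$ are divisible by $2^t$.

(a) Suppose that $2^k\leq|\alpha|<2^{k+1}$ and $2^s\leq q(\alpha)<2^{s+1}$. Then $0\leq s\leq k$ and $t(\alpha)\geq k-s$. So $d-1$ coordinates of $\alpha$ are multiples of $2^{k-s}$, and there are at most $d2^{k+1}2^{(s+1)(d-1)}$ such $\alpha$. The inequality $\rho(\alpha)\leq x$ forces $2^{k+sd}\leq x$. Summing over these $k$ gives at most $Cx2^{-s}$, and summing over $s$ gives (a).

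(b) Passing from $\beta$ to $\beta'$ changes only the coordinate $i(\beta)$, so $t$ does not decrease along a path. For each integer $t\geq0$, the vertices $\beta\in[\alpha]$ with $t(\beta)\leq t$ therefore form an initial segment. At each of them, the coordinate being decreased is not divisible by $2^{t+1}$. Each such step lowers by one the sum of the remainders of the coordinates modulo $2^{t+1}$. Hence the segment has at most $d2^{t+1}$ elements.

Let $n=|\alpha|$. Since $\rho(\beta)\leq2n\max\{1,n2^{-t(\beta)}\}^d$ on $[\alpha]$, the sum in (b) is at most
$$n\log2+d^2\sum_{t\geq0}2^{t+1}\log^+(n2^{-t})\leq Cn.\qedhere$$
\end{proof}

For a constant $\Lambda$ to be chosen below, put
$$w_\alpha=\Lambda\mu_{\rho(\alpha)},\qquad W_\alpha=\prod_{\beta\in[\alpha]}w_\beta.$$
Together with \eqref{doubling}, the two parts of Lemma \ref{tree} give, respectively,
\begin{equation}\label{weights}
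w_n^*\leq C\Lambda\mu_n,\qquad W_\alpha\geq(c\Lambda\mu_{|\alpha|})^{|\alpha|}.
\end{equation}

\subsection{Converse to Weyl's inequality: general case}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (ii). The inequality $s_{d(n-1)+1}(B(z))\leq|z|\sum_is_n(B_i)$ and the doubling condition give $s_n(B(z))\leq CC_2\mu_n|z|$. Weyl's inequality $\prod_{j\leq n}|\lambda_j|\leq\prod_{j\leq n}s_j$ and \eqref{doubling} now yield (i).

Assume (i). Rescaling $\mu$, we may take $C_1=1$. Fix a $\mu$-chain given by Theorem \ref{chain exists}, and let $p_n,G_n,Q_n$ be as in Lemma \ref{newton}. For $|\alpha|=n$, put
$$\gamma_\alpha=2^{n-1}\widehat{p_n}(\alpha)/W_\alpha.$$
By Lemma \ref{newton}(a) and \eqref{weights}, $|\gamma_\alpha|\leq(C/\Lambda)^{|\alpha|}$. Fix $\Lambda$, depending only on $d$ and $K$, so that $\sum_{\alpha\in\mathbb I}|\gamma_\alpha|\leq1/4$.

Identify $H$ with $l_2(\mathbb Z_+)\oplus l_2(\mathbb I)$. Write its vectors as $(y,\xi)$, with the convention $\xi_0=y_0$. Define
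\begin{align*}
D(z)(y,\xi)&=\Big(\{\ell_{n+1}(z)y_n\}_{n\geq0},\ \{w_\alpha z_{i(\alpha)}\xi_{\alpha'}\}_{\alpha\in\mathbb I}\Big),\\
V(y,\xi)&=\Big(\Big\{\frac12y_{n+1}-\sum_{|\alpha|=n+1}\gamma_\alpha\xi_\alpha\Big\}_{n\geq0},\ 0\Big).
\end{align*}
Then $\|V\|\leq3/4$. We claim that the linear pencil
$$B(z)=(1-V)^{-1}D(z)$$
satisfies (ii).

Each multi-index equals $\alpha'$ for at most $d$ values of $\alpha$. So $D(z)$ is the product of the diagonal operator with entries $\ell_{n+1}(z)$, $w_\alpha z_{i(\alpha)}$ and an operator of norm at most $\sqrt{d+1}$. By Definition \ref{chain}(a), \eqref{weights} and the doubling condition,
$$s_n(B(z))\leq4s_n(D(z))\leq C\mu_n|z|.$$

It remains to find the eigenvalues. Let $P_N$ be the projection onto the coordinates $y_n$, $n<N$, and $\xi_\alpha$, $|\alpha|\leq N$. Since $D(z)$ is compact,
$$B^{(N)}(z)=(1-V)^{-1}P_ND(z)P_N$$
converges in norm to $B(z)$. The operator $V$ leaves $P_NH$ invariant and is nilpotent there. Therefore $\det(1-B^{(N)}(z))$ is the determinant of the compression of $1-V-D(z)$ to $P_NH$.

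The $\xi$-block of this compression is unipotent. Setting its $\xi$-rows equal to zero gives $\xi_\alpha=w_\alpha z_{i(\alpha)}\xi_{\alpha'}$, that is, $\xi_\alpha=W_\alpha z^\alpha y_0$. The Schur complement of the $\xi$-block is thus the operator
$$y\mapsto\Big\{(1-\ell_{n+1}(z))y_n-\frac12y_{n+1}+2^np_{n+1}(z)y_0\Big\}_{n=0}^{N-1},\qquad y_N=0.$$
The first two terms form an upper bidiagonal matrix $J$. For $z$ near $0$, we have $\det J=G_N$ and $(J^{-1})_{0n}=2^{-n}/G_{n+1}$. The third term has rank at most one. Hence
$$\det(1-B^{(N)}(z))=G_N\Big(1+\sum_{n=0}^{N-1}\frac{2^{-n}}{G_{n+1}}\,2^np_{n+1}\Big)=Q_N(z).$$
Both ends of this identity are polynomials, so it holds for all $z$. By Lemma \ref{newton}(b), $\lambda(B(z))=\lambda(F,z)$.
\end{proof}

\section{Lidskii formula in Banach spaces}\label{banach}

To apply Theorem \ref{main} to a pencil on a Banach space, we need an entire function which records its eigenvalues, and a single majorant for all the eigenvalue sequences. The first step is a standard construction.

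\begin{lem}\label{cousin}
If every $A(z)$ is a Riesz operator, then there is an entire function $F$ with $F(0)=1$ and $\lambda(F,z)=\lambda(A(z))$ for all $z$.
\end{lem}
\begin{proof}
Given $z_0$, choose a small closed disc centred at $1$ which contains no point of the spectrum of $A(z_0)$ other than possibly $1$. For $z$ near $z_0$, the Riesz projection $P(z)$ of $A(z)$ for this disc is holomorphic and has constant finite rank. The determinant $F_{z_0}(z)$ of $1-A(z)$ on the range of $P(z)$ is holomorphic. It equals the product of $1-\lambda$ over the eigenvalues in the disc.

If $z_1$ lies in the domain of $F_{z_0}$, then near $z_1$ the functions $F_{z_0}$ and $F_{z_1}$ differ by a zero-free holomorphic factor. This factor comes from the eigenvalues which stay away from $1$. The second Cousin problem on $\C^d$ is solvable \cite{Hormander}, so there is an entire $F$ which locally differs from each $F_{z_0}$ by a zero-free factor. Since $A(0)=0$, we can normalise $F(0)=1$.

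Finally, for $t$ near $t_0\neq0$, we have $F_{t_0z}(tz)=(1-t/t_0)^m$, where $m$ is the algebraic multiplicity of $1/t_0$ for $A(z)$. Thus $\lambda(F,z)=\lambda(A(z))$.
\end{proof}

Admissibility is used only in the next lemma. We need Kiselman's minimum principle \cite{Kiselman}: if $\Psi(z,s)$ is plurisubharmonic on $\C^d\times\C$ and independent of $\Im s$, then $\inf_s\Psi(z,s)$ is plurisubharmonic or identically $-\infty$.

\begin{lem}\label{uniform}
Let $E$ be admissible and let $F$ be entire with $F(0)=1$. If $\lambda(F,z)\in E$ for every $z$, then there is a doubling $\mu\in E$ with $|\lambda_n(F,z)|\leq\mu_n|z|$ for all $n$ and $z$.
\end{lem}
\begin{proof}
The function $u(z)=\sum_j\log^+|\lambda_j(F,z)|$ is plurisubharmonic, being the circular mean of $\log|F|$. We have
$$v_n(z):=\frac1n\sum_{j\leq n}\log|\lambda_j(F,z)|=\inf_{s\in\C}\Big(\frac1nu(e^sz)-\Re s\Big).$$
Indeed, the infimum is attained at $s=-\log|\lambda_n(F,z)|$ if $\lambda_n(F,z)\neq0$, and equals $-\infty$ otherwise. So $v_n$ is plurisubharmonic or identically $-\infty$. Also, $v_n(tz)=v_n(z)+\log|t|$.

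Let $S$ be the Euclidean unit sphere, with normalised measure $\sigma$, and put $x_n=\max_Se^{v_n}$. The sequence $x$ is nonincreasing and $|\lambda_n(F,z)|\leq\sqrt d\,x_n|z|$. By Lemma \ref{majorant}, it suffices to prove that $x\in E$.

If $x_n>0$, we have the familiar estimate
\begin{equation}\label{mean}
\int_S(\log x_n-v_n)\,d\sigma\leq C_d.
\end{equation}
To see this, let the maximum be attained at $z_0\in S$. The function $\log(4x_n)-v_n$ is superharmonic and nonnegative on the ball of radius $3$ centred at $z_0$. Its mean over this ball is at most its value $\log4$ at the centre. The ball contains $\{\|z\|<2\}$, where the function dominates $\log x_n-v_n(z/\|z\|)$. This proves \eqref{mean}.

By Lemma \ref{majorant} and \eqref{doubling}, $\{e^{v_n(z)}\}_n\in E$ for each $z$. Let $p$ and $E_0$ be as in the definition of admissibility. By the Fatou property, the norm of $\{e^{pv_n(z)}\}_n$ in $E_0$ is the supremum of the norms of its finite sections. It is therefore a finite Borel function of $z$, and is bounded on some $Y\subset S$ with $\sigma(Y)>0$. Jensen's inequality and \eqref{mean} give
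$$x_n^p\leq e^{pC_d/\sigma(Y)}\frac1{\sigma(Y)}\int_Ye^{pv_n}\,d\sigma.$$
By convexity of the norm, the finite sections of the sequence on the right are bounded in $E_0$. The Fatou property yields $x^p\in E_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
Apply Lemma \ref{cousin}, Lemma \ref{uniform} and Theorem \ref{main} in turn.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lidskii}]
Let $A_1,A_2$ belong to the given linear space and let $B_1,B_2\in\cE$ be given by Theorem \ref{transfer}. By Theorem \ref{kalton},
$$\varphi(\diag\lambda(z_1A_1+z_2A_2))=\varphi(z_1B_1+z_2B_2),$$
which is linear in $(z_1,z_2)$. If $T:X\to Y$ belongs to an operator ideal of eigenvalue type $E$ and $S:Y\to X$ is bounded, then $\lambda(ST)=\lambda(TS)$. This gives the trace property. The last assertion follows by applying \eqref{ssz} to $\diag\lambda(A)$.
\end{proof}

\section{Application to rank one perturbations}\label{appl}

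We use the following theorem of Dykema, Figiel, Weiss and Wodzicki \cite[Theorem 5.6]{DFWW} (see also \cite[Theorem 3.1]{Kalton}). All traces on an ideal of compact operators vanish on a normal operator $N$ in that ideal if and only if the diagonal operator with entries $\frac1n\sum_{j\leq n}\lambda_j(N)$ belongs to the ideal.

In this section, $E$, $a$ and $b$ are as in Theorem \ref{converse}. We put
$$x_n=\max\{|a_n|,|b_n|\},\qquad S_{m,n}=\kappa_m+\sum_{j\leq n}(a_j^m-b_j^m),$$
where the constants $\kappa_m$ are to be chosen.

\begin{lem}\label{sums}
Condition (iii) of Theorem \ref{converse} implies condition (iv).
\end{lem}
\begin{proof}
Fix $m$. By (iii) and linear algebra, $\diag(a^m-b^m)$ is the sum of a finite rank operator and finitely many commutators of elements of $\cE^m$ with bounded operators. A finite rank operator of trace zero is such a commutator. Hence there is $\kappa_m\in\C$ such that every trace on $\cE^m$ vanishes on the normal operator
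$$N=\kappa_m\oplus\diag(a^m)\oplus\diag(-b^m),$$
where the first summand is one-dimensional. The Ces\`aro means of $\lambda(N)$ therefore belong to $E^m$.

Both $S_{m,n}$ and $\sum_{j\leq2n+1}\lambda_j(N)$ are sums of $2n+1$ terms. Each includes all eigenvalues of $N$ of modulus greater than $x_n^m$, and its remaining terms have modulus at most $x_n^m$. The two sums thus differ by at most $2(2n+1)x_n^m$, and (iv) follows.
\end{proof}

\begin{lem}\label{all powers}
If condition (iv) of Theorem \ref{converse} holds, one can choose the constants $\kappa_m$ and a doubling sequence $\mu\in E$ so that $x\leq\mu$ and
$$|S_{m,n}|\leq n\mu_n^m,\qquad m,n\geq1.$$
\end{lem}
\begin{proof}
Let $\varepsilon=\delta/2$. By \eqref{boyd} and the Aoki--Rolewicz theorem, the nonincreasing sequence $y_n=\sum_{k\geq0}2^{k\varepsilon}x_{2^kn}$ belongs to $E$. If $m\varepsilon\geq2$, then
$$\sum_{j>n}x_j^m\leq\sum_{k\geq0}2^kn(2^{-k\varepsilon}y_n)^m\leq2ny_n^m.$$
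For these $m$, take $\kappa_m=-\sum_j(a_j^m-b_j^m)$. This gives $|S_{m,n}|\leq n(4y_n)^m$.

For each of the finitely many remaining $m$, take $\kappa_m$ from (iv). The sequence $u_k=|S_{m,k}|/k+2x_k^m$ belongs to $E^m$. For $k\leq n$, we have $|S_{m,n}|\leq|S_{m,k}|+2(n-k)x_k^m\leq nu_k$. Hence $|S_{m,n}|\leq nu_n^*$. Apply Lemma \ref{majorant} to the sum of $4y$ and these finitely many sequences $(u^*)^{1/m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Clearly (i) implies (ii). If (ii) holds, then $A^m,B^m\in\cE^m$ differ by an operator of finite rank, and their eigenvalue sequences are $a^m,b^m$. Theorem \ref{kalton}, applied to $E^m$, gives (iii). In view of Lemma \ref{sums}, it remains to deduce (i) from (iv).

Take $\kappa_m$ and $\mu$ from Lemma \ref{all powers}. By the Weierstrass theorem, there is an entire function $F$ of one variable with $F(0)=1$ and $\lambda(F,1)=b$. Put $\ell_n(t)=a_nt$ and
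$$f_n(t)=\prod_{j\leq n}(1-b_jt)\,\exp\Big(-\sum_{m\geq1}\frac{S_{m,n}}mt^m\Big),\qquad n\geq0.$$
We have $|S_{m,n-1}|\leq(n+2)\mu_n^m$ for $n\geq1$. On the disc $|t|<1/(2\mu_n)$, the exponent in $f_{n-1}$ is therefore bounded by $n+2$. The product in $f_{n-1}$ is bounded there by $\prod_{j\leq n}(2\mu_j/\mu_n)\leq C^n$, and has the same zeros there as $F$. Since $S_{m,n}-S_{m,n-1}=a_n^m-b_n^m$, we also have $f_n=(1-a_nt)f_{n-1}$. Thus we have a $\mu$-chain for $F$. In the notation of Lemma \ref{newton}, $p_n(t)=\pi_nt^n$ with $|\pi_n|\leq(C_0\mu_n)^n$.

Let $\{e_n\}_{n\geq1}$ be an orthonormal basis of $H$. Put $w_n=2C_0\mu_n$ and $v_n=\pi_n/(w_1\cdots w_{n-1})$, so that $|v_n|\leq2^{1-n}C_0\mu_1$. Define
$$Ae_n=a_ne_n+w_ne_{n+1},\qquad Be_n=Ae_n-v_ne_1.$$
Then $A,B\in\cE$ and ${\rm rank}(A-B)\leq1$. Their compressions $A_N,B_N$ to the span of $e_1,\dots,e_N$ converge in norm to $A,B$. The matrix $A_N$ is triangular with diagonal $a_1,\dots,a_N$, so $\lambda(A)=a$. The $n$-th coordinate of $(1-tA_N)^{-1}e_1$ is $t^{n-1}w_1\cdots w_{n-1}/G_n(t)$. Consequently,
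$$\det(1-tB_N)=G_N(t)\Big(1+\sum_{n\leq N}\frac{\pi_nt^n}{G_n(t)}\Big)=Q_N(t).$$
By Lemma \ref{newton}(b), $\lambda(B)=b$.
\end{proof}

\end{document}
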